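# A short proof that the Fargues–Fontaine curve is strongly noetherian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedlaya proved that Tate algebras over the extended Robba rings $A^r$ and $B^I$ are noetherian. We give a shorter proof. We treat the uniformizer as one more variable and repeatedly cancel leading terms. A bound on Witt vector carries and one decreasing integer show that this process converges. The only outside inputs are the basic properties of Teichmüller expansions and Dickson's lemma.

## 1. Introduction

Let $E$ be a complete discretely valued field with uniformizer $\varpi$ and finite residue field $\mathbb F$ of characteristic $p$. Let $L\supseteq\mathbb F$ be a perfect field, complete for a nontrivial nonarchimedean absolute value. This is the setting of [K, Hypothesis 2.1], as corrected in [KM, §3].

Put $W=W(L)\otimes_{W(\mathbb F)}\mathfrak o_E$ if $E$ has characteristic $0$, and $W=L[[\varpi]]$ otherwise. We use two basic facts about this ring.

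* $W$ is a complete discrete valuation ring with uniformizer $\varpi$ and residue field $L$, and the Teichmüller section $a\mapsto[a]$ is multiplicative. Thus each $x\in W$ is uniquely $\sum_{j\ge0}[x_j]\varpi^j$, with *digits* $x_j\in L$.
* The elements whose digits all have absolute value at most $1$ form a subring $W^+$, the Witt vectors of $\mathfrak o_L$.

Let $A\subset W$ be the ring of elements with bounded digits, and let $B=A[1/\varpi]$. For $r>0$ and $I=[s,r]\subset(0,\infty)$ put
$$\lambda_r\Big(\sum_j[x_j]\varpi^j\Big)=\sup_j p^{-j}|x_j|^r,\qquad \lambda_I=\max(\lambda_s,\lambda_r).$$
Let $A^r$ be the completion of $A$ for $\lambda_r$, and $B^I$ the completion of $B$ for $\lambda_I$. For a Banach ring $D$ and $\rho=(\rho_1,\dots,\rho_n)$, let $D\{T/\rho\}$ be the completion of $D[T_1,\dots,T_n]$ for the Gauss norm $\|\sum d_JT^J\|=\max\|d_J\|\rho^J$.

**Theorem** (Kedlaya [K, Theorems 3.2 and 4.10]). *For all $n\geq 0$ and all $\rho_1,\dots,\rho_n>0$:*

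*(a) $A^r\{T/\rho\}$ is noetherian;*

*(b) $B^I\{T/\rho\}$ is noetherian.*

The case $\rho=(1,\dots,1)$ says that $A^r$ and $B^I$ are *strongly noetherian*. It answers a question of Fargues and makes Huber's theory applicable to the adic Fargues–Fontaine curve.

### Previous work

The only earlier proof I know is Kedlaya's; later papers such as [W] and [KM] quote it. It uses multiplicativity of $\lambda_r$ and has two levels.

First, $A^r$ is shown to be Euclidean, by an approximate division algorithm which is then iterated [K, 2.8–2.10]. Second, Euclidean division serves as a subroutine in an approximate Gröbner reduction, which is again iterated [K, 3.7–3.9]. There are thus four nested iterations and two separate termination arguments. Part (b) is deduced from presentations of $B^I$ by generators and relations [K, 4.9].

### What is new

* **Part (a) is proved by a single iteration** (§§2–3). We need no Euclidean division, degree function, Newton polygons or multiplicativity of the norm. That $A^r$ is a principal ideal domain becomes a consequence instead of an input.
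* **Strong noetherianity of $B^I$ follows from one explicit surjection** (§4). Its kernel is never computed.
* **Arbitrary radii in (b) are treated for the norm $\lambda_I$ itself** (§5).

The last item supplies a step that the deduction in [K] does not appear to cover. That deduction presents $B^I$ as a quotient of a Tate algebra over $A^r$. For $s<r$ the map $A^r\to B^I$ is continuous but not bounded, since $\lambda_I([a])/\lambda_r([a])=|a|^{s-r}\to\infty$ as $a\to0$. This is harmless for radii $1$, but weighted Tate algebras depend on the norm and not only on the topology. A reader who wants only (a) and strong noetherianity can stop after §4.

### Credit

Viewing Witt vectors as functions of the variable $\varpi$ is the guiding idea of [FF]. Choosing leading terms first by norm and then by a monomial order, applying Dickson's lemma, and tracking the terms above a threshold all occur in [K]. Caruso, Vaccon and Verron [CVV1] use the same division loop as ours for Tate algebras over a discretely valued field with rational log-radii. There convergence follows from discreteness, which is unavailable here. Section 5 uses Mora's écart [M], whose use for overconvergence in Tate algebras goes back to [CVV2], and the successive approximation of Cartan's classical gluing lemma.

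## 2. Digits and carries

**Lemma 1.** *For $x,y\in W$ and $j\ge0$,*
$$|(x-y)_j-(x_j-y_j)|\le\max_{i<j}\max(|x_i|,|y_i|),$$
*where an empty maximum is $0$.*

*Proof.* Let $b$ have the largest absolute value among the $x_i,y_i$ with $i<j$, and let $b=0$ if $j=0$. Then $v=\sum_{i<j}([x_i]-[y_i])\varpi^i$ lies in $[b]W^+$, so $|v_j|\le|b|$. Modulo $\varpi^{j+1}$,
$$x-y\equiv v+([x_j]-[y_j])\varpi^j\equiv\sum_{i<j}[v_i]\varpi^i+[v_j+x_j-y_j]\varpi^j .$$
Hence $(x-y)_j=v_j+x_j-y_j$. ∎

It is standard that $A^r=\{x\in W: p^{-j}|x_j|^r\to0\}$, with norm $\lambda_r$. The appendix derives this from Lemma 1.

Put $X=(\varpi,T_1,\dots,T_n)$ and $\mathbb N=\{0,1,\dots\}$. Each $f\in W[[T_1,\dots,T_n]]$ has a unique expansion
$$f=\sum_{\alpha\in\mathbb N^{n+1}}[f_\alpha]X^\alpha,\qquad f_\alpha\in L.$$
A *weight* is a tuple $\sigma=(\sigma_0,\dots,\sigma_n)$ of positive reals with $\sigma_0<1$. Define
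$$R_\sigma=\{f:\ |f_\alpha|\sigma^\alpha\to0\},\qquad \|f\|=\|f\|_\sigma=\max_\alpha|f_\alpha|\sigma^\alpha .$$
Weights correspond bijectively to pairs $(r,\rho)$ through $\sigma=(p^{-1/r},\rho_1^{1/r},\dots,\rho_n^{1/r})$. Under this correspondence $R_\sigma$ is the Banach ring $A^r\{T/\rho\}$, whose Gauss norm is $\|\cdot\|_\sigma^r$.

Applying Lemma 1 to the coefficient of each monomial in $T$ gives
$$|(f-h)_\beta-f_\beta+h_\beta|\,\sigma^\beta\le\sigma_0\max(\|f\|,\|h\|)\qquad(f,h\in R_\sigma).\tag{1}$$
So subtraction is digitwise, up to a relative error of at most $\sigma_0<1$.

A *term* is an element $q=[a]X^\beta$ with $a\neq0$. Multiplication by a term produces no carries:
$$qf=\sum_\alpha[af_\alpha]X^{\alpha+\beta},\qquad\text{so}\qquad\|qf\|=\|q\|\,\|f\|.\tag{2}$$

## 3. Proof of part (a)

Order $\mathbb N^{n+1}$ by total degree, breaking ties lexicographically. This order is invariant under translation, and each $\beta$ has a finite number $\nu(\beta)$ of predecessors.

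For $0\ne f\in R_\sigma$, call $\beta$ *dominant* if $|f_\beta|\sigma^\beta=\|f\|$. There are finitely many dominant exponents. Let $\alpha(f)$ be the largest, and let $\operatorname{lt}(f)$ be the corresponding term of $f$. By (2), $\operatorname{lt}(qf)=q\operatorname{lt}(f)$ for every term $q$.

We use Dickson's lemma: every subset $M\subseteq\mathbb N^d$ has a finite subset $M_0$ such that each element of $M$ is componentwise $\geq$ some element of $M_0$.

**Proposition 2.** *Let $H\subseteq R_\sigma$ be an additive subgroup stable under multiplication by terms. There is a finite set $G\subseteq H\setminus\{0\}$ with the following property. For each $f\in H$ there is a sequence $f=f^{(0)},f^{(1)},\dots$ in $H$, ending at $0$ or tending to $0$, such that*
$$f^{(k+1)}=f^{(k)}-q_kg_k,\qquad \operatorname{lt}(q_kg_k)=\operatorname{lt}(f^{(k)}),$$
*where $g_k\in G$ and $q_k$ is a term.*

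*Proof.* By Dickson's lemma, choose a finite $G\subseteq H\setminus\{0\}$ such that for each nonzero $f\in H$ some $g\in G$ has $\alpha(g)\le\alpha(f)$ componentwise. Then $\operatorname{lt}(f)/\operatorname{lt}(g)$ is a term. So the sequence can be continued as long as $f^{(k)}\ne0$. Since $\|q_kg_k\|=\|f^{(k)}\|$, the norms $\|f^{(k)}\|$ do not increase. Suppose that the sequence is infinite and that these norms have limit $c>0$.

Choose $\epsilon\in[\sigma_0,1)$ such that every nondominant term of every $g\in G$ has norm at most $\epsilon\|g\|$. This is possible because $G$ is finite and the terms of each $g$ tend to $0$. Consider only $k$ so large that $\epsilon\|f^{(k)}\|<c$, and define the finite set
$$S_k=\{\beta:\ |f^{(k)}_\beta|\,\sigma^\beta\ge c\}.$$
Put $h=q_kg_k$ and $\alpha=\alpha(f^{(k)})=\alpha(h)$. By (1),
$$|f^{(k+1)}_\beta-f^{(k)}_\beta+h_\beta|\,\sigma^\beta<c\qquad\text{for all }\beta .$$
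This has two consequences.

* We have $\alpha\in S_k$, but $\alpha\notin S_{k+1}$ because $h_\alpha=f^{(k)}_\alpha$.
* If $\beta$ is not dominant for $h$, then $|h_\beta|\sigma^\beta\le\epsilon\|h\|<c$ by (2). Hence $|f^{(k+1)}_\beta-f^{(k)}_\beta|\sigma^\beta<c$, so $\beta\in S_{k+1}$ if and only if $\beta\in S_k$.

Thus, in passing from $S_k$ to $S_{k+1}$, the exponent $\alpha$ is removed and no larger exponent is affected. The nonnegative integers
$$\sum_{\beta\in S_k}2^{\nu(\beta)}$$
therefore decrease strictly forever, which is impossible. ∎

In Proposition 2 we have $\|q_k\|=\|f^{(k)}\|/\|g_k\|$. These numbers are at most $\|f\|/\min_{g\in G}\|g\|$, and they tend to $0$ if the sequence is infinite. So $x_g=\sum_{k:\,g_k=g}q_k$ converges in $R_\sigma$, and
$$f=\sum_{g\in G}x_g\,g,\qquad\|x_g\|\le C\|f\|,\tag{3}$$
with $C$ independent of $f$. Hence every ideal $H$ of $R_\sigma$ is finitely generated. **This proves (a).** ∎

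For $n=0$ one can take $G$ with at most one element, so $A^r$ is a principal ideal domain.

## 4. The ring $B^I$ is strongly noetherian

Adjoin a variable $U$ and consider
$$\phi:A[U,T_1,\dots,T_n]\to B[T_1,\dots,T_n],\qquad U\mapsto\varpi^{-1}.$$
Suppose both rings carry nonarchimedean norms such that

$(*)$ $\phi$ does not increase norms, and every element of the target has a preimage of the same norm.

Then $\phi$ induces a surjection on completions. Indeed, write an element of the completed target as the sum of a null sequence in $B[T]$, and lift each summand.

The norm $\mu=\max(\lambda_s^{1/s},\lambda_r^{1/r})$ has the same null sequences as $\lambda_I$. It therefore gives the same completion $B^I$ and the same Tate algebra of radii $1$. Explicitly,
$$\mu\Big(\sum_j[b_j]\varpi^j\Big)=\max\Big(\max_{j\ge0}|b_j|p^{-j/r},\ \max_{j<0}|b_j|p^{-j/s}\Big).$$
Give $B[T]$ the Gauss norm of radii $1$ for $\mu$. Give the variables $(\varpi,U,T)$ the weight $\sigma=(p^{-1/r},p^{1/s},1,\dots,1)$. Then $(*)$ holds, since a coefficient $\sum_j[b_j]\varpi^j$ lifts to
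$$\sum_{j\ge0}[b_j]\varpi^j+\sum_{j<0}[b_j]U^{-j}.$$
So $B^I\{T_1,\dots,T_n\}$ is a quotient of $R_\sigma$, and is noetherian. ∎

## 5. Arbitrary radii for the norm $\lambda_I$

For fixed $n$, all the rings $R_\sigma$ lie in $W[[T]]$. A sequence converging in both $R_\sigma$ and $R_\tau$ has the same limit in both, as one sees in $R_{\min(\sigma,\tau)}$.

**Proposition 3.** *For any two weights $\sigma,\tau$, the ring $R_\sigma\cap R_\tau$ is noetherian.*

*Proof of (b), given Proposition 3.* For the variables $(\varpi,U,T)$, put $w=(p^{-1},p,\rho_1,\dots,\rho_n)$, and take $\sigma=w^{1/s}$ and $\tau=w^{1/r}$ componentwise. On $A[U,T]$, the norm $\max(\|\cdot\|_\sigma^s,\|\cdot\|_\tau^r)$ is the Gauss norm for $\lambda_I$ with radii $(p,\rho)$. The completion is $R_\sigma\cap R_\tau$.

Give $B[T]$ the Gauss norm for $\lambda_I$ with radii $\rho$. For $a\in A$ we have $\lambda_I(a\varpi^{-m})=p^m\lambda_I(a)$. So $(*)$ holds, with $a\varpi^{-m}$ lifted to $aU^m$. Thus $B^I\{T/\rho\}$ is a quotient of $R_\sigma\cap R_\tau$. ∎

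To prove Proposition 3 we need two complements to §3. Vectors carry the maximum norm.

**Lemma 4.** *Every submodule $Z\subseteq R_\sigma^m$ has finitely many generators $e_j$ such that each $z\in Z$ can be written $\sum c_je_j$ with $\|c_j\|\le C\|z\|$, where $C$ is independent of $z$.*

*Proof.* In $R_\sigma\{Y_1,\dots,Y_m\}=R_{(\sigma,1,\dots,1)}$, consider the series in $Y$ with zero constant term whose linear coefficients form a vector in $Z$. They form an ideal. Apply (3) to the element $\sum z_iY_i$ of this ideal and take linear parts. ∎

**Lemma 5.** *Proposition 2 remains true if leading terms are defined by any translation-invariant total order on $\mathbb N^{n+1}$.*

*Proof.* Only the definition of $\nu$ needs repair. Let $d(f)$ be the largest total degree of a dominant exponent of $f$, and put $e(f)=d(f)-\deg\alpha(f)\in\mathbb N$. This *écart* is unchanged by multiplication by terms.

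Choose $G$ by applying Dickson's lemma to the pairs $(\alpha(f),e(f))$. We can then also require $e(g_k)\le e(f^{(k)})$, which gives $d(q_kg_k)\le d(f^{(k)})$.

Each element of $S_{k+1}\setminus S_k$ is dominant for $q_kg_k$, while $S_k$ contains all dominant exponents of $f^{(k)}$. So the largest total degree in $S_k$ never increases, and all the $S_k$ lie in one finite set. Let $\nu$ enumerate that set in increasing order, and conclude as before. ∎

*Proof of Proposition 3.* For $u\in[0,1]$, write $R_u$ and $\|\cdot\|_u$ for the ring and norm of weight $\sigma^{1-u}\tau^u$. Define the linear form $\ell(\beta)=\log(\tau^\beta/\sigma^\beta)$. A term $q$ with exponent $\beta$ satisfies
$$\|q\|_u=\exp\big((u-t)\ell(\beta)\big)\,\|q\|_t.\tag{4}$$
In particular $R_0\cap R_1\subseteq R_u$ for all $u$.

Let $H$ be a nonzero ideal of $R_0\cap R_1$. Call $[a,b]\subseteq[0,1]$ *good* if there are a finite tuple $\mathbf g\in H^m$ and a constant $C$ such that every $f\in H$ can be written
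$$f=x\cdot\mathbf g,\qquad x\in(R_a\cap R_b)^m,\qquad\|x\|_a\le C\|f\|_a,\quad\|x\|_b\le C\|f\|_b .$$
It suffices to show that $[0,1]$ is good.

**Step 1. For each $t$, all sufficiently short intervals with endpoint $t$ are good.**

By symmetry we need only treat intervals $[t,u]$, with $t<1$. Order exponents by $\ell$, breaking ties by the order of §3. Apply Lemma 5 to $H\subseteq R_t$ to obtain $G$. All leading terms in this step are taken in $R_t$.

For $g\in G$ and a term $v$ of $g$, consider the ratio $\|v\|_u/\|\operatorname{lt}(g)\|_u$. Its logarithm is affine in $u$.

* If $v$ is dominant at $t$, the ratio is at most $1$ for $u\ge t$, by (4) and the choice of order.
* Otherwise it is at most $\epsilon<1$ at $u=t$, and at most $\|g\|_1/\|\operatorname{lt}(g)\|_1$ at $u=1$. Both bounds are independent of $v$.

Hence there is $t'\in(t,1]$ such that $\|g\|_u=\|\operatorname{lt}(g)\|_u$ for all $g\in G$ and $u\in[t,t']$. For these $u$, the division of any $f\in H$ satisfies
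$$\|q_kg_k\|_u=\|\operatorname{lt}(f^{(k)})\|_u\le\|f^{(k)}\|_u .$$
So $\|f^{(k)}\|_u$ does not increase, and $\|q_k\|_u\le\|f\|_u/\|g_k\|_u$.

If the division is infinite, then $\|q_k\|_t\to0$ and $\|q_k\|_{t'}$ is bounded, so (4) gives $\|q_k\|_u\to0$ for $t\le u<t'$. Thus the sums $x_g$ of (3) converge in $R_u$ with the required bounds, and $[t,u]$ is good for $t<u<t'$.

**Step 2. If $[a,t]$ and $[t,b]$ are good, so is $[a,b]$.**

After concatenating tuples, we may use the same $\mathbf g\in H^m$ and $C$ for both intervals. Consider the closed submodule
$$Z=\{z\in R_t^m:\ z\cdot\mathbf g=0\}.$$

*The subsets $Z\cap R_a^m$ and $Z\cap R_b^m$ are dense in $Z$.* Given $z\in Z$, approximate it in $R_t^m$ by a vector $\tilde z$ of finite sums of terms. Then $\tilde z\cdot\mathbf g=(\tilde z-z)\cdot\mathbf g$ lies in $H$ and has small $t$-norm. Since $[a,t]$ is good, it equals $x\cdot\mathbf g$ for some $x\in(R_a\cap R_t)^m$ of small $t$-norm. So $\tilde z-x\in Z\cap R_a^m$ is close to $z$. The same argument applies to $b$.

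*There is a constant $C'$ such that, for every real $N$, each $z\in Z$ splits as $z'+z''$ with $z'\in Z\cap R_a^m$, $z''\in Z\cap R_b^m$ and*
$$\|z'\|_a\le C'\exp((a-t)N)\|z\|_t,\qquad\|z''\|_b\le C'\exp((b-t)N)\|z\|_t.\tag{5}$$
Take generators $e_j$ of $Z$ and a constant $C_1>0$ from Lemma 4. Choose $e_j'\in Z\cap R_a^m$ and $e_j''\in Z\cap R_b^m$ within $1/(2C_1)$ of $e_j$ in the $t$-norm. Write $z=\sum c_je_j$ with $\|c_j\|_t\le C_1\|z\|_t$. Split $c_j=c_j'+c_j''$, where $c_j'$ collects the terms with $\ell\ge N$. By (4), $c'_j\in R_a$, $c''_j\in R_b$, and
$$\|c_j'\|_a\le \exp((a-t)N)\|c_j\|_t,\qquad\|c_j''\|_b\le \exp((b-t)N)\|c_j\|_t.$$
So $\sum c_j'e_j'$ and $\sum c_j''e_j''$ obey the bounds (5), with $C'=C_1\max_j\max(\|e_j'\|_a,\|e_j''\|_b)$. Their sum differs from $z$ by an element of $Z$ of $t$-norm at most $\|z\|_t/2$. Repeating with this error and summing gives the splitting.

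Now let $0\neq f\in H$. Goodness of $[a,t]$ and of $[t,b]$ gives expressions $f=x\cdot\mathbf g$ and $f=y\cdot\mathbf g$ respectively. Then $z=x-y\in Z$ and $\|z\|_t\le C\|f\|_t$. Take $N=\ell(\beta)$, where $\beta$ is dominant for $f$ at $t$. By (4),
$$\exp((u-t)N)\|f\|_t\le\|f\|_u\qquad\text{for all }u\in[0,1].$$
Split $z$ as in (5) and put $\xi=x-z'=y+z''$. Then $\xi\in(R_a\cap R_b)^m$ and $f=\xi\cdot\mathbf g$. Moreover $\|\xi\|_u\le C\max(1,C')\|f\|_u$ for $u=a,b$. So $[a,b]$ is good.

**Step 3. Conclusion.**

Let $t$ be the supremum of those $u$ for which $[0,u]$ is good. Step 1 gives $t>0$. Steps 1 and 2 show that $[0,t]$ is good, and that it extends to a longer good interval if $t<1$. Hence $t=1$, and $H$ is finitely generated. ∎

This completes the proof of the Theorem.

## Appendix: the standard description of $A^r$

Put $\theta=p^{-1/r}$. For $x\in W$ let $\|x\|=\sup_j|x_j|\theta^j\in[0,\infty]$. Define a norm on $W/\varpi^N$ by the same formula, restricted to $j<N$. Lemma 1 gives the ultrametric inequality for all of these. The congruences $xy\equiv\sum_{j<N}[x_j]\varpi^jy \pmod{\varpi^N}$ then give submultiplicativity.

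The normed group $W/\varpi^{N+1}$ has a subgroup isomorphic to $L$, with rescaled norm, and the normed quotient is $W/\varpi^N$. By induction these groups are all complete. A Cauchy sequence $x^{(k)}$ in $W$ therefore converges modulo each $\varpi^N$. The limits define an element $x\in W$ with
$$\|x-x^{(k)}\|\le\sup_{l\ge k}\|x^{(l)}-x^{(k)}\|\to0.$$
So $A^r$ is the closure of $A$ in $W$ for $\|\cdot\|$.

If $|x_j|\theta^j\to0$, then $x$ is the limit of its truncations, so $x\in A^r$. Conversely, let $x\in A^r$ and $\delta>0$. Write $x=y-h$ with $y\in A$ and $\|h\|\le\delta$. Lemma 1 gives $|x_j|\theta^j\le\max(\theta^j\sup_i|y_i|,\ \delta)$. Hence $|x_j|\theta^j\to0$. ∎
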